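\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{adefn}[alem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\rhobar}{\overline{\rho}}
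\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Ramification and moduli stacks]{Ramification and moduli stacks of
two-dimensional Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani, Emerton, Gee and Savitt showed that the two-dimensional mod~$p$
Galois representations of a $p$-adic field~$K$, other than the tr\`es
ramifi\'ee ones, are the points of an algebraic stack of finite type and
pure dimension~$[K:\Qp]$. We give a short proof, which replaces local
models, deformation rings and Serre weights by ramification theory and two
explicit families of \'etale $\varphi$-modules.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moduli of mod \texorpdfstring{$p$}{p} representations}
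Let $p$ be any prime, and let $K$ be a finite extension of~$\Qp$, with
absolute Galois group~$G_K$. The mod~$p$ representations of~$G_K$ can be
made to move in algebraic families by passing to their \'etale
$\varphi$-modules. In dimension two this leads to the following theorem of
Caraiani, Emerton, Gee and Savitt \cite[Thm.~1.1.1]{cegsB}, of which we give
a new proof (see Theorems~\ref{thm:points} and~\ref{thm:dimension}; tr\`es
ramifi\'ee representations are recalled in Definition~\ref{defn:tres}).

\begin{thm}\label{thm:main}
There is a reduced algebraic stack~$\cZ$, of finite type over~$\Fpbar$, with
the following properties.
\begin{enumerate}
\item The groupoid $\cZ(\Fpbar)$ is naturally equivalent to the groupoid of
those continuous representations $\rhobar:G_K\to\GL_2(\Fpbar)$ that are not
tr\`es ramifi\'ee.
\item Every irreducible component of~$\cZ$ has dimension~$[K:\Qp]$.
\end{enumerate}
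\end{thm}

In~\cite{cegsB} the points of~$\cZ$ are found by lifting them to
characteristic zero. Local models of Shimura varieties show that they are
the reductions of tamely potentially Barsotti--Tate representations, and
these reductions are identified using the weight part of Serre's conjecture
and a global argument. The dimension is then obtained by comparing versal
rings with potentially crystalline deformation rings. None of these steps is
needed below, and no representation is ever lifted. We nevertheless obtain
the same stack (Remark~\ref{rem:comparison}), together with a list of its
irreducible components. The finer results of~\cite{cegsB}, on individual
inertial types and on singularities, are not reproved here.

\subsection{The construction}
Let $e$ be the ramification index of~$K$, put $b=pe/(p-1)$, and let
$F=k((v))$ be the field of norms of a Kummer tower over~$K$. A
two-dimensional representation is tr\`es ramifi\'ee exactly when it is
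nontrivial on the ramification group~$G_K^b$, and there is a natural
isomorphism $G_F/G_F^b\cong G_K/G_K^b$. Theorem~\ref{thm:main} is therefore a
statement about representations of~$G_F/G_F^b$. We prove it in three steps.

First, a calculation with Artin--Schreier equations shows that a
two-dimensional representation of~$G_F$ kills~$G_F^b$ if and only if its
$\varphi$-module contains a Breuil--Kisin module of height at most one over
one fixed tame extension. No descent data or determinant conditions are
imposed. This is a closed condition, and it defines~$\cZ$. Second, the
reducible points of~$\cZ$ are swept out by finitely many families of
triangular matrices, and a count of monomials shows that each family has
dimension~$[K:\Qp]$. Third, every irreducible representation is, up to
twist, the fibre at $t=0$ of a family with Frobenius matrix
\[\begin{pmatrix}t&v^h\\1&0\end{pmatrix}.\]
This family lies in~$\cZ$ and its other fibres are reducible, so the
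irreducible representations contribute no further components.

Apart from the classical theory of local fields and their fields of norms,
we use one foundational result, Theorem~\ref{thm:EG}, which is due to
Pappas--Rapoport and Emerton--Gee. It says that the stack of \emph{all}
\'etale $\varphi$-modules is Ind-algebraic, and that Breuil--Kisin modules
are proper over it. It is the source of algebraicity here, as it is
in~\cite{cegsB}. It says nothing about representations of~$G_K$ or about
dimensions.

\subsection{Earlier work}
The idea that the components should be closures of families of extensions of
characters comes from~\cite{cegsC} and, in every rank, from~\cite{EGmoduli}.
In both works equidimensionality rests on deformation rings in
characteristic zero: the first takes it from~\cite{cegsB}, and the second
deduces it from the existence of crystalline lifts. Here it is deduced from
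the families themselves.

The individual calculations also have precedents. The distinction between
peu and tr\`es ramifi\'ee is Serre's \cite[\S2.4]{Serre87}, and its
description by ramification groups is well known; see \cite[\S3]{DDR} for
unramified~$K$. That height one forces a ramification bound goes back to
Fontaine~\cite{Fontaine85}, and the Kummer tower is used to transport such
bounds between $F$ and~$K$ in, for instance,~\cite{CL}. Extensions of rank
one $\varphi$-modules are studied through Artin--Schreier theory
in~\cite{CEGM}. Finally, the matrix displayed above imitates the familiar
deformation of a supersingular elliptic curve, with $t$ as the Hasse
invariant.

\subsection{Notation and conventions}\label{subsec:notation}

\subsubsection*{Local fields}
We write $\F=\Fpbar$. The residue field of~$K$ is~$k$, of cardinality
$q=p^f$, so that $[K:\Qp]=ef$. Put
\[b=\frac{pe}{p-1},\qquad n=\frac{e(q-1)}{p-1}\in\Z,\qquad
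F=k((v))\subset F'=k((u)),\quad u^{q-1}=v.\]
We will repeatedly use the relations
\[(q-1)b=pn,\qquad v^e=u^{(p-1)n},\qquad q\le pn.\]
Fix a uniformiser $\pi_0$ of~$K$ and elements $\pi_j\in\overline K$ with
$\pi_{j+1}^p=\pi_j$, and set $K_j=K(\pi_j)$ and $K_\infty=\bigcup_jK_j$. All
representations are continuous. Note that $\F^\times$-valued characters have
order prime to~$p$, and so are tamely ramified.

\subsubsection*{Ramification}
For a local field~$L$ we denote by $\val_L$ its normalised valuation, and by
$G_L^s$ the ramification groups in the upper numbering. We use three standard
facts; see \cite[Ch.~IV]{SerreLF} and \cite[Ch.~III, \S\S2--3]{FV}.
\begin{itemize}
\item[(T)] If $L'/L$ is finite and tame, with ramification index~$d$, then
$G_L^s=G_{L'}^{ds}$ for all $s>0$.
\item[(K)] Let $L/\Qp$ be finite with $\mu_p\subset L$, and let
$s=p\val_L(p)/(p-1)$. For $a\in L^\times$, the group $G_L^s$ fixes $a^{1/p}$
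if and only if $p$ divides~$\val_L(a)$.
\item[(AS)] Let $L$ have characteristic~$p$, and let $z^p-z=x\in L$ with
$\val_L(x)\ge -m$, where $m\ge0$. Then $G_L^s$ fixes~$z$ for $s>m$. If
$\val_L(x)=-m$ and $p\nmid m$, then $G_L^m$ does not fix~$z$.
\end{itemize}

\section{\'Etale \texorpdfstring{$\varphi$}{phi}-modules and ramification}

This section states the results on $\varphi$-modules and fields of norms that
we take from the literature, and then compares $G_K$ with~$G_F$ below the
break~$b$.

\subsection{\texorpdfstring{$\varphi$}{phi}-modules and their moduli}
For an $\Fp$-algebra~$A$, let $\varphi$ be the continuous $A$-linear
endomorphism of $(k\otimes_{\Fp}A)((v))$ which is the $p$th power map on~$F$.
An \emph{\'etale $\varphi$-module} with $A$-coefficients is a finite
projective module~$M$ over this ring, with a semilinear map~$\varphi$
inducing an isomorphism $\varphi^*M\to M$. Let $\cR$ be the stack over~$\Fp$
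of \'etale $\varphi$-modules of rank two, and let $\cR'$ be the analogous
stack for~$F'$. There is a morphism $\cR\to\cR'$ given by
$M\mapsto M':=F'\otimes_FM$.

Let $\cC'$ be the stack of rank two projective
$(k\otimes_{\Fp}A)[[u]]$-modules~$\gM$, equipped with an injection
$\varphi^*\gM\to\gM$ whose cokernel is killed by $v^e=u^{e(q-1)}$. These are
the mod~$p$ Breuil--Kisin modules of height at most one for the field
$K(\pi_0^{1/(q-1)})$. Inverting~$u$ gives a morphism $\cC'\to\cR'$.

\begin{thm}[{\cite{PR}, \cite[Thms.~5.4.11, 5.4.20]{EGimages}}]
\label{thm:EG}\leavevmode
\begin{enumerate}
\item $\cR$ is an increasing union of closed substacks which are algebraic
and of finite type over~$\Fp$. Its diagonal is affine and of finite
presentation.
\item $\cC'\to\cR'$ is representable by algebraic spaces and proper.
\end{enumerate}
\end{thm}

In particular, a morphism from an affine scheme to~$\cR$ factors through one
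of the substacks in~(1), and the objects and isomorphisms of~$\cR(\F)$
descend to finite subfields of~$\F$. From now on we base change these stacks
to~$\F$, and coefficients are in~$\F$ unless we say otherwise. Put
$\gS=(k\otimes_{\Fp}\F)[[u]]$.

\begin{defn}
A \emph{model} of an \'etale $\varphi$-module~$M$ is an $\gS$-lattice
$\gM\subset M'$ such that
$v^e\gM\subset\langle\varphi(\gM)\rangle\subset\gM$, where the brackets
denote the $\gS$-span.
\end{defn}

For $M\in\cR(\F)$, the models of~$M$ are thus the $\F$-points of the fibre
of~$\cC'$ over~$M'$.

It is convenient to describe $\varphi$-modules by a single matrix. If $A$ is
an $\F$-algebra, then $(k\otimes_{\Fp}A)((v))=\prod_{i\in\Z/f\Z}A((v))$,
where $\varphi$ takes each factor to the next by $y(v)\mapsto y(v^p)$.
Accordingly $M=\bigoplus_iM_i$. For $g\in\GL_d(A((v)))$ we let $M(g)$ be the
module in which $M_0$ has a basis $\be_1,\dots,\be_d$, the vectors
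$\varphi^i(\be_j)$ form a basis of~$M_i$ for $0\le i<f$, and
$\varphi^f(\be_j)$ is the $j$th column of~$g$. When $A=\F$, any choice of
basis of~$M_0$ puts $M$ in this form, and the subobjects of~$M$ correspond to
the $\varphi^f$-stable subspaces of~$M_0$.

\subsection{Galois representations}
For coefficients in a finite field, Fontaine's functor
\[T(M)=(F^{\sep}\otimes_FM)^{\varphi=1}\]
is an exact tensor equivalence from \'etale $\varphi$-modules to
finite-dimensional representations of~$G_F$, compatible with finite
extensions of the coefficients and finite separable extensions of~$F$
\cite[\S A.1.2]{Fontaine90}; see also \cite[Lem.~1.2.7]{Kisin}. It therefore
identifies $\cR(\F)$ with the groupoid of two-dimensional
$\F$-representations of~$G_F$. We call $M$ \emph{reducible} or
\emph{irreducible} if $T(M)$ is.

The extension $K_\infty/K$ is arithmetically profinite, and its field of
norms is~$F$. This gives an identification $G_{K_\infty}=G_F$, and we put
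$G_{K_\infty}^s=G_F^s$. If $L$ is one of the totally ramified extensions
$K_j$, $0\le j\le\infty$, then for $s\ge0$ we have
\begin{equation}\label{eqn:herbrand}\tag{$*$}
G_L\cap G_K^s=G_L^{\psi_L(s)},\qquad\text{where}\quad
\psi_L(s)=\int_0^s[G_K:G_LG_K^t]\,dt.
\end{equation}
For $j<\infty$ this is the usual property of the Herbrand function, and for
$j=\infty$ it is due to Wintenberger; see \cite[\S1, Cor.~3.3.6]{Win}.

\begin{prop}\label{prop:transfer}
The inclusion $G_F\subset G_K$ induces an isomorphism
$G_F/G_F^b\cong G_K/G_K^b$.
\end{prop}

\begin{proof}
If $G_K=G_LG_K^b$, then $\psi_L(b)=b$, and so $G_L\cap G_K^b=G_L^b$
by~\eqref{eqn:herbrand}. It is therefore enough to prove that
$G_K=G_{K_\infty}G_K^b$. By compactness, it suffices to show that
$G_K=G_{K_j}G_K^b$ for each finite~$j$.

This is clear for $j=0$. Assume it for~$j$, so that
$G_{K_j}^b\subset G_K^b$. The valuation of~$\pi_j$ in the tame extension
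$K_j(\mu_p)$ of~$K_j$ is prime to~$p$, so by (T) and~(K) the group
$G_{K_j}^{p^jb}$ moves~$\pi_{j+1}$. Hence so does the larger normal subgroup
$G_{K_j}^b$ of~$G_{K_j}$. As $[K_{j+1}:K_j]$ is prime, we get
$G_{K_j}=G_{K_{j+1}}G_{K_j}^b$, and thus $G_K=G_{K_{j+1}}G_K^b$.
\end{proof}

\section{Breuil--Kisin models in rank two}

The goal of this section is Corollary~\ref{cor:criterion}, which says which
$\varphi$-modules of rank two have a model. We set up coordinates in rank one
in Section~\ref{subsec:rank one}, and treat the reducible and irreducible
cases in Sections~\ref{subsec:extensions} and~\ref{subsec:irreducible}.

\subsection{Rank one modules}\label{subsec:rank one}
A change of basis in a rank one module $M(g)$ multiplies~$g$ by
$y(v^q)/y(v)$ for some $y\in\F((v))^\times$. These ratios make up the group
$v^{(q-1)\Z}(1+v\F[[v]])$, because $w\in1+v\F[[v]]$ is obtained from
$y=\prod_{j\ge0}w(v^{q^j})^{-1}$. So each rank one module is isomorphic to
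\[N=M(\alpha v^a)\]
for a unique $\alpha\in\F^\times$ and a unique integer $0\le a<q-1$. Its
automorphism group is~$\F^\times$.

For $0\le i<f$ put $\eta_i=\varphi^i(u^{-a}\be_1)\in N'$. Then
\[\varphi(\eta_{i-1})=\eta_i\quad(0<i<f),\qquad
\varphi(\eta_{f-1})=\alpha\eta_0,\]
so the lattice $\gN=\bigoplus_i\F[[u]]\eta_i$ satisfies
$\langle\varphi(\gN)\rangle=\gN$. By tensoring with such lattices, we see
that \emph{twisting by a rank one module does not affect the existence of a
model}.

We call $u^{-m}\eta_i$ a \emph{monomial of pole order~$m$}, and define the
pole order of a nonzero element of~$N'$ to be the largest pole order of its
monomials. The map~$\varphi$ takes distinct monomials to nonzero multiples of
distinct monomials, and multiplies pole orders by~$p$. Moreover
\begin{equation}\label{eqn:congruence}\tag{$**$}
u^{-m}\eta_i\in N\iff m+p^ia\equiv0\pmod{q-1}.
\end{equation}
It follows that a monomial lies in~$N$ if and only if its image
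under~$\varphi$ does.

For $m\ge0$ let $P_m$ be the $\F$-span of the monomials in~$N$ with pole
order in~$[0,m]$. This space depends on~$a$ but not on~$\alpha$. Put
$P=\bigcup_mP_m$ and $N_+=N\cap u\gN$, so that $N=P\oplus N_+$, with both
summands stable under~$\varphi$.

\begin{lem}\label{lem:monomials}\leavevmode
\begin{enumerate}
\item $\varphi-1$ is bijective on~$N_+$.
\item For $y\in N$, we have $(\varphi-1)y\in P_{pn}$ if and only if
$y\in P_n$.
\item $\dim P_{pn}-\dim P_n=ef$.
\end{enumerate}
\end{lem}

\begin{proof}
The inverse in~(1) is the convergent series $-\sum_{j\ge0}\varphi^j$.
For~(2), clearly $(\varphi-1)P_n\subset P_{pn}$. Conversely, if
$(\varphi-1)y\in P_{pn}$ then $y\in P$ by~(1); and if $y$ has pole order
$m>0$, then $(\varphi-1)y$ has pole order~$pm$, so $m\le n$. For~(3), the
interval $(n,pn]$ contains $e(q-1)$ consecutive integers~$m$, and for each of
the $f$ values of~$i$ exactly $e$ of them satisfy~\eqref{eqn:congruence}.
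\end{proof}

\subsection{Extensions}\label{subsec:extensions}
With $N$ as above and $x\in N$, put
\[E(N,x)=N\oplus(k\otimes_{\Fp}\F)((v))\,\epsilon,\qquad
\varphi(\epsilon)=\epsilon+x.\]
Every extension of the trivial module by~$N$ has this form. Replacing
$\epsilon$ by $\epsilon+y$ with $y\in N$ replaces $x$ by $x+(\varphi-1)y$,
and the extension splits if and only if $x\in(\varphi-1)N$.

\begin{prop}\label{prop:extensions}
The following are equivalent.
\begin{enumerate}
\item $G_F^b$ acts trivially on $T(E(N,x))$.
\item $x\in P_{pn}+(\varphi-1)N$.
\item $E(N,x)$ has a model.
\end{enumerate}
\end{prop}

\begin{proof}
Each condition depends only on~$x$ modulo $(\varphi-1)N$. By
Lemma~\ref{lem:monomials}(1) we may assume that $x\in P_m$, with $m\ge0$ as
small as possible. If $m>0$, then $p\nmid m$. Indeed, otherwise the terms
of~$x$ of pole order~$m$ would add up to $\varphi(w)$ for some
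$w\in P_{m/p}$, and $x-(\varphi-1)w$ would lie in~$P_{m-1}$. In particular
$m\ne pn$, so (2) is equivalent to $m<pn$.

$(1)\Leftrightarrow(2)$. Both $N$ and~$x$ are defined over a finite
field~$\F_0$ containing~$\F_q$, which we take as coefficient field in this
paragraph. The $\F_0$-span~$\overline N$ of the~$\eta_i$ is a
finite-dimensional $k$-vector space on which $\varphi$ is bijective, and
$\gN=k[[u]]\otimes_k\overline N$. By Lang's theorem there is a finite
extension $l/k$ such that $l\otimes_k\overline N$ has an $l$-basis
$(\theta_j)$ of $\varphi$-fixed vectors. The $\theta_j$ are then an
$\Fp$-basis of~$T(N)$. Write $x=\sum_jx_j\theta_j$ with $x_j\in l((u))$. Each
$x_j$ has valuation at least~$-m$, and if $m>0$ then equality holds for
some~$j$.

Choose $z_j\in F^{\sep}$ with $z_j^p-z_j=x_j$. Then $T(E(N,x))$ is spanned
over~$\F_0$ by $T(N)$ and $\epsilon-\sum_jz_j\theta_j$. By~(T) we have
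$G_F^b=G_{l((u))}^{pn}$, and this group fixes $\epsilon$ and the~$\theta_j$.
So (1) holds if and only if it fixes every~$z_j$. By~(AS) it does so when
$m<pn$, and does not when $m>pn$.

$(2)\Rightarrow(3)$. Take $\gM=\gN\oplus\gS u^n\epsilon$. We have
$\varphi(u^n\epsilon)=v^eu^n\epsilon+u^{pn}x$ and $u^{pn}x\in\gN$. Hence
$\langle\varphi(\gM)\rangle=\gN\oplus\gS v^eu^n\epsilon$, and $\gM$ is a
model.

$(3)\Rightarrow(2)$. Let $\gM$ be a model. The submodule $\gM\cap N'$ is
$\varphi$-stable and has bounded pole orders, so it is contained in~$\gN$.
The image of~$\gM$ in the quotient $\gS[1/u]\epsilon$ is a lattice, with
components $u^{c_i}\F[[u]]$ say. The inclusion
$v^e\gM\subset\langle\varphi(\gM)\rangle$ gives
\[pc_{i-1}\le(p-1)n+c_i\qquad(i\in\Z/f\Z).\]
Choosing $i$ with $c_{i-1}$ maximal, we find that all the $c_i$ are at
most~$n$. So $\gM$ contains an element $w=u^n(\epsilon+y)$ with $y\in N'$,
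and
\[u^{pn}\bigl(x+(\varphi-1)y\bigr)=\varphi(w)-v^ew\in\gM\cap N'\subset\gN.\]
Let $y_0\in N$ be obtained from~$y$ by deleting the monomials that are not
in~$N$. This deletion commutes with~$\varphi$ and fixes~$x$, so
\[x+(\varphi-1)y_0\in N\cap u^{-pn}\gN=P_{pn}\oplus N_+.\]
Now (2) follows from Lemma~\ref{lem:monomials}(1).
\end{proof}

\subsection{Irreducible modules}\label{subsec:irreducible}
For $1\le h\le q$ and $t\in\F$, put
\[D_h(t)=M\begin{pmatrix}t&v^h\\1&0\end{pmatrix},\]
so that $\varphi^f(\be_1)=t\be_1+\be_2$ and $\varphi^f(\be_2)=v^h\be_1$.

\begin{prop}\label{prop:irreducible}\leavevmode
\begin{enumerate}
\item If $M\in\cR(\F)$ is irreducible, then $T(M)$ is tamely ramified, and
$M\cong M(\beta v^c)\otimes D_h(0)$ for some $\beta\in\F^\times$,
$0\le c<q-1$ and $1\le h\le q$.
\item $D_h(t)$ has a model for every~$t$.
\item $D_h(t)$ is reducible for $t\ne0$.
\end{enumerate}
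\end{prop}

\begin{proof}
(1) Wild inertia is a normal pro-$p$ subgroup, so its invariants in~$T(M)$
form a nonzero subrepresentation. Thus $T(M)$ is tame, and inertia acts by a
sum of two characters. These are distinct, since otherwise the image of~$G_F$
would be cyclic modulo scalars, hence abelian. The two eigenlines are
therefore preserved by the Galois group of~$k_2((v))$, where $k_2/k$ is the
quadratic extension. So $k_2\otimes_kM$ is reducible, which means that $M_0$
contains a $\varphi^{2f}$-stable line.

By the rank one classification, with $q^2$ in place of~$q$, this line has a
generator~$\be_1$ with $\varphi^{2f}(\be_1)=\beta^2v^r\be_1$, where
$\beta\in\F^\times$ and $0\le r<q^2-1$. Write $r=(q+1)c+h$ with $0\le h\le q$,
and define $\be_2$ by $\varphi^f(\be_1)=\beta v^c\be_2$. Then
$\varphi^f(\be_2)=\beta v^{c+h}\be_1$. As $M$ is irreducible, $\be_1$
and~$\be_2$ are independent. Also $h\ne0$, for otherwise $\be_1+\be_2$ would
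span a $\varphi^f$-stable line.

(2) Let $m=\min(h,n)$. Since $h\le q\le pn$, we have $m\le h\le pm$. For
$0\le i<f$ let $\gM_i$ be the $\F[[u]]$-lattice with basis
\[\varphi^i(\be_1),\qquad u^{m-p^ih}\varphi^i(\be_2).\]
In these bases, the maps $\varphi:\gM_{i-1}\to\gM_i$ for $0<i<f$, and the map
$\varphi:\gM_{f-1}\to\gM_0$, have the respective matrices
\[\begin{pmatrix}1&0\\0&u^{(p-1)m}\end{pmatrix},\qquad
\begin{pmatrix}t&u^{pm-h}\\u^{h-m}&0\end{pmatrix}.\]
Their entries are integral, and their determinants $\pm u^{(p-1)m}$ divide
$u^{(p-1)n}=v^e$. So $\bigoplus_i\gM_i$ is a model.

(3) The map $y\mapsto(t+v^hy(v^q))^{-1}$ is a $v$-adic contraction of
$\F_0[[v]]$, where $\F_0$ is any finite field containing~$t$. Its fixed
point~$y$ satisfies
\[\varphi^f(\be_1+y\be_2)=(t+v^hy(v^q))\be_1+\be_2=y^{-1}(\be_1+y\be_2).
\qedhere\]
\end{proof}

\begin{cor}\label{cor:criterion}
An object $M$ of~$\cR(\F)$ has a model if and only if $G_F^b$ acts trivially
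on~$T(M)$.
\end{cor}

\begin{proof}
Both properties are invariant under twisting. If $M$ is reducible, then it is
a twist of some $E(N,x)$, and Proposition~\ref{prop:extensions} applies. If
$M$ is irreducible, then both properties hold, by parts (1) and~(2) of
Proposition~\ref{prop:irreducible}.
\end{proof}

\section{The Galois moduli stack}

We can now prove Theorem~\ref{thm:main}. The stack~$\cZ$ is defined in
Section~\ref{subsec:Z}, and its components are determined in
Section~\ref{subsec:dimension}.

\subsection{The stack and its points}\label{subsec:Z}
For $0\le a<q-1$ let $X_a=\Gm^2\times P_{pn}$, where the vector space
$P_{pn}$ attached to~$a$ is regarded as an affine space over~$\F$. The
modules of the previous section are given by formulas that make sense over
any $\F$-algebra. So for $0\le a,c<q-1$ and $1\le h\le q$ we have morphisms
\begin{align*}
\xi_{a,c}&:X_a\to\cR,&(\alpha,\beta,x)&\mapsto
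M(\beta v^c)\otimes E(M(\alpha v^a),x),\\
\zeta_{h,c}&:\Gm\times\mathbf{A}^1\to\cR,&(\beta,t)&\mapsto
M(\beta v^c)\otimes D_h(t).
\end{align*}
By Propositions~\ref{prop:extensions} and~\ref{prop:irreducible}, every
$\F$-point in their images has a model. Conversely, a reducible module with a
model is in the image of some~$\xi_{a,c}$, and an irreducible module is of
the form $\zeta_{h,c}(\beta,0)$.

There are finitely many of these morphisms, and their sources are affine. By
Theorem~\ref{thm:EG}(1) they all factor through a single closed substack
$\cY\subset\cR$ which is algebraic and of finite type over~$\F$. By
Theorem~\ref{thm:EG}(2) the projection $\cC'\times_{\cR'}\cY\to\cY$ is
proper, so its image is closed.

\begin{defn}
We let $\cZ$ be the reduced closed substack of~$\cY$ supported on this image.
\end{defn}

\begin{thm}\label{thm:points}
The stack $\cZ$ is algebraic and of finite type over~$\F$, and does not
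depend on the choice of~$\cY$. The functor
$\rhobar\mapsto T^{-1}(\rhobar|_{G_{K_\infty}})$ is an equivalence from the
groupoid of two-dimensional $\F$-representations of~$G_K$ that are not tr\`es
ramifi\'ee to~$\cZ(\F)$.
\end{thm}

\begin{proof}
As a closed substack of~$\cY$, the stack $\cZ$ is algebraic and of finite
type. An $\F$-point of~$\cY$ lies in~$\cZ$ if and only if its fibre in
$\cC'\times_{\cR'}\cY$ is nonempty. This fibre is of finite type over~$\F$,
so it is nonempty if and only if the point has a model. Since every object
of~$\cR(\F)$ with a model lies in~$\cY$, the groupoid $\cZ(\F)$ consists of
exactly these objects. A reduced closed substack of finite type is determined
by its $\F$-points, so the choice of~$\cY$ is immaterial.

By Corollary~\ref{cor:criterion}, $T$ identifies $\cZ(\F)$ with the groupoid
of two-dimensional representations of~$G_F/G_F^b$. By
Proposition~\ref{prop:transfer} these are the representations of~$G_K/G_K^b$,
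which by Lemma~\ref{lem:tres} are the representations of~$G_K$ that are not
tr\`es ramifi\'ee.
\end{proof}

\subsection{Families of extensions and equidimensionality}
\label{subsec:dimension}
The morphisms $\xi_{a,c}$ and~$\zeta_{h,c}$ factor through~$\cZ$, because
their sources are varieties whose $\F$-points map to~$\cZ$. Let
$\cW_{a,c}\subset\cZ$ be the closure of the image of~$\xi_{a,c}$. It is
irreducible, and we will find its dimension from the following form of the
theorem on fibre dimensions.

\begin{lem}\label{lem:fibres}
Let $U$ be an irreducible variety over~$\F$, and let $U\to\cZ$ be a morphism
whose nonempty fibres over $\F$-points all have dimension~$r$. Then the
closure~$\cW$ of its image has dimension $\dim U-r$.
\end{lem}

\begin{proof}
Give $\cW$ its reduced structure, and let $S\to\cW$ be a smooth morphism of
relative dimension~$d$ from an irreducible affine scheme. As this morphism is
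open, $U\times_{\cW}S\to S$ has dense image. Its source is smooth over~$U$,
hence of pure dimension $\dim U+d$, and its nonempty closed fibres have
dimension~$r$. Therefore $\dim S-d=\dim U-r$. This suffices, since any smooth
affine chart of~$\cW$ has a dense open subscheme which is a disjoint union of
such~$S$.
\end{proof}

\begin{prop}\label{prop:dimension}
Each $\cW_{a,c}$ has dimension~$ef$, and the $\cW_{a,c}$ are pairwise
distinct.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:monomials}(2), the split extensions in~$X_a$ form the image
of the morphism
\[\Gm^2\times P_n\to X_a,\qquad
(\alpha,\beta,y)\mapsto(\alpha,\beta,(\varphi-1)y),\]
where $\varphi$ is the Frobenius of $M(\alpha v^a)$. By
Lemma~\ref{lem:monomials}(3) this morphism is not dominant. So there is a
dense open $U\subset X_a$ consisting of nonsplit extensions.

Fix $s=(\alpha,\beta,x)\in U(\F)$, and put $N=M(\alpha v^a)$. The fibre
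of~$\xi_{a,c}$ over $\xi_{a,c}(s)$ is a scheme of finite type. Its
$\F$-points are the pairs consisting of a point
$s_1=(\alpha_1,\beta_1,x_1)$ and an isomorphism
$\iota:\xi_{a,c}(s_1)\to\xi_{a,c}(s)$. A nonsplit extension has only one
subobject of rank one, so $\iota$ induces isomorphisms on the given
subobjects and quotients. Hence $\beta_1=\beta$ and $\alpha_1=\alpha$. After
cancelling the twist by $M(\beta v^c)$, we can write
\[\iota|_N=\lambda,\qquad\iota(\epsilon)=\mu\epsilon+y,\qquad
\text{with }\lambda,\mu\in\F^\times,\ y\in N.\]
Such a map commutes with~$\varphi$ if and only if
\[\lambda x_1=\mu x+(\varphi-1)y.\]
This equation determines~$x_1$, and by Lemma~\ref{lem:monomials}(2) we have
$x_1\in P_{pn}$ if and only if $y\in P_n$. Thus
$(\lambda,\mu,y)\mapsto(s_1,\iota)$ is a morphism from $\Gm^2\times P_n$ to
the fibre which is bijective on $\F$-points. The fibre is therefore
irreducible of dimension $2+\dim P_n$, and so is its nonempty open part lying
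over~$U$. Lemmas~\ref{lem:fibres} and~\ref{lem:monomials}(3) now give
\[\dim\cW_{a,c}=(2+\dim P_{pn})-(2+\dim P_n)=ef.\]

By Chevalley's theorem the image of~$U$ contains a dense open substack
of~$\cW_{a,c}$. The unique rank one subobject and quotient of a point of this
image determine $a$ and~$c$, so the $\cW_{a,c}$ are distinct.
\end{proof}

\begin{thm}\label{thm:dimension}
The irreducible components of~$\cZ$ are the $(q-1)^2$ substacks~$\cW_{a,c}$.
In particular, $\cZ$ is equidimensional of dimension~$[K:\Qp]$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dimension}, it is enough to show that the closed
subset $\cW=\bigcup_{a,c}\cW_{a,c}$ contains every $\F$-point of~$\cZ$. It
contains the reducible ones. An irreducible one has the form
$\zeta_{h,c}(\beta,0)$. For $t\ne0$ the point $\zeta_{h,c}(\beta,t)$ of~$\cZ$
is reducible, by Proposition~\ref{prop:irreducible}(3), and so lies in~$\cW$.
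The preimage of~$\cW$ under $t\mapsto\zeta_{h,c}(\beta,t)$ is closed
in~$\mathbf{A}^1$, so it also contains $t=0$.
\end{proof}

\begin{rem}\label{rem:comparison}
Although it is not needed for Theorem~\ref{thm:main}, we check that $\cZ$ is
the reduced stack underlying the stack~$\overline{\cZ}$ of
\cite[Def.~5.1.1]{cegsB}, base changed to~$\F$. (It is shown there that
$\overline{\cZ}$ is itself reduced.) Let $L/K$ be the unramified quadratic
extension. By Galois descent $\overline{\cZ}$ is a closed substack of~$\cR$.
Its points are the modules which, over $L(\pi_0^{1/(q^2-1)})$, contain a
Galois-stable Breuil--Kisin module of height at most one satisfying the
strong determinant condition.

Such a lattice is a model in our sense, for the field~$L$. So
Corollary~\ref{cor:criterion}, applied to $L$ and to~$K$, together with~(T),
gives $\overline{\cZ}(\F)\subset\cZ(\F)$. In the other direction, consider
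the model $\gM=\gN\oplus\gS u^n\epsilon$ of
Proposition~\ref{prop:extensions}, or a twist of it. It is Galois-stable, and
$\langle\varphi(\gM)\rangle/v^e\gM$ is free of rank one over $\gS/v^e$. After
extending scalars, each character of the inertia group of
$L(\pi_0^{1/(q^2-1)})/K$ therefore occurs $e$~times in each component of this
quotient. Over a field this is the strong determinant condition
\cite[Lem.~4.2.11]{cegsB}. Thus $\overline{\cZ}$ contains the reducible
points of~$\cZ$, and these are dense by Theorem~\ref{thm:dimension}.
\end{rem}

\appendix
\section{Tr\`es ramifi\'ee representations and ramification groups}

This appendix proves the characterisation of tr\`es ramifi\'ee
representations used in Theorem~\ref{thm:points}. Let $\omega$ be the mod~$p$
cyclotomic character. Kummer theory gives
$H^1(G_K,\F(\omega))=K^\times\otimes_{\Z}\F$, and the valuation induces a
linear form $\val_K$ on this space. Its kernel is spanned by the classes of
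units. In these terms the definition of \cite[\S2.4]{Serre87} and
\cite[Def.~A.3]{cegsB} reads as follows.

\begin{adefn}\label{defn:tres}
A representation $\rhobar:G_K\to\GL_2(\F)$ is \emph{tr\`es ramifi\'ee} if
some twist of it is an extension of $\F$ by~$\F(\omega)$ whose class~$\kappa$
satisfies $\val_K(\kappa)\ne0$.
\end{adefn}

\begin{alem}\label{lem:tres}
A representation $\rhobar:G_K\to\GL_2(\F)$ is tr\`es ramifi\'ee if and only
if it is nontrivial on~$G_K^b$.
\end{alem}

\begin{proof}
If $\rhobar$ is irreducible, then it is tame, as in the proof of
Proposition~\ref{prop:irreducible}(1), and neither property holds. Both
properties are invariant under twisting. So it suffices to show that an
extension $\rhobar$ of $\F$ by a character $\F(\chi)$, with class~$\kappa$,
is nontrivial on~$G_K^b$ if and only if $\chi=\omega$ and
$\val_K(\kappa)\ne0$.

Let $L/K$ be the tame extension cut out by $\chi$ and~$\omega$. Write
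\[\kappa|_{G_L}=\sum_ja_j\otimes\lambda_j\in
H^1(G_L,\F(\chi))=L^\times\otimes_{\Z}\F(\chi\omega^{-1}),\]
with the $\lambda_j$ linearly independent over~$\Fp$. Then $\rhobar$ is
trivial on $G_K^b\subset G_L$ if and only if this group fixes
each~$a_j^{1/p}$. By (T) and~(K), this happens if and only if $p$ divides
each $\val_L(a_j)$, that is, if and only if
\[\nu=\sum_j\val_L(a_j)\lambda_j\in\F(\chi\omega^{-1})\]
vanishes. The class $\kappa|_{G_L}$ is invariant under $\Gal(L/K)$, and hence
so is~$\nu$. Thus $\nu=0$ if $\chi\ne\omega$. If $\chi=\omega$, then
$\nu=e(L/K)\val_K(\kappa)$, and the ramification index $e(L/K)$ is prime
to~$p$.
\end{proof}

\begin{thebibliography}{CEGM17}

\bibitem[CEGM17]{CEGM}
F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights
for two-dimensional Galois representations}, Compos. Math. \textbf{153}
(2017).

\bibitem[CEGSa]{cegsB}
A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Local geometry of moduli
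stacks of two-dimensional Galois representations}, arXiv:2207.14337.

\bibitem[CEGSb]{cegsC}
A.~Caraiani, M.~Emerton, T.~Gee and D.~Savitt, \emph{Components of moduli
stacks of two-dimensional Galois representations}, arXiv:2207.05237.

\bibitem[CL11]{CL}
X.~Caruso and T.~Liu, \emph{Some bounds for ramification of $p^n$-torsion
semi-stable representations}, J. Algebra \textbf{325} (2011).

\bibitem[DDR16]{DDR}
L.~Demb\'el\'e, F.~Diamond and D.~P.~Roberts, \emph{Serre weights and wild
ramification in two-dimensional Galois representations}, Forum Math. Sigma
\textbf{4} (2016); arXiv:1603.07708.

\bibitem[EG21]{EGimages}
M.~Emerton and T.~Gee, \emph{``Scheme-theoretic images'' of morphisms of
stacks}, Algebr. Geom. \textbf{8} (2021); arXiv:1506.06146.

\bibitem[EG23]{EGmoduli}
M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale
$(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of
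Math. Stud. \textbf{215}, Princeton Univ. Press, 2023.

\bibitem[FV02]{FV}
I.~B.~Fesenko and S.~V.~Vostokov, \emph{Local fields and their extensions},
2nd ed., Transl. Math. Monogr. \textbf{121}, Amer. Math. Soc., 2002.

\bibitem[Fon85]{Fontaine85}
J.-M.~Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
Invent. Math. \textbf{81} (1985).

\bibitem[Fon90]{Fontaine90}
J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux.~I}, The
Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser,
1990.

\bibitem[Kis09]{Kisin}
M.~Kisin, \emph{Moduli of finite flat group schemes, and modularity}, Ann. of
Math. (2) \textbf{170} (2009).

\bibitem[PR09]{PR}
G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces},
Mosc. Math. J. \textbf{9} (2009).

\bibitem[Ser79]{SerreLF}
J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. \textbf{67}, Springer,
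1979.

\bibitem[Ser87]{Serre87}
J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de degr\'e $2$ de
$\Gal(\overline{\mathbf{Q}}/\mathbf{Q})$}, Duke Math. J. \textbf{54} (1987).

\bibitem[Win83]{Win}
J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions
infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{16} (1983).

\end{thebibliography}

\end{document}
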